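# Electoral Competition over Many Issues: When Is There an Equilibrium, and How Polarized Is It?

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study two policy-motivated parties that compete over any number of issues without knowing the voter's ideal policy. Preferences are quadratic, shocks are normal, and the parties stand on opposite sides of the expected voter on each issue. The game has at most one pure-strategy equilibrium, and a single maximization problem identifies it. An equilibrium exists for all such party ideal points if and only if the largest issue variance is at most $K^*\approx1.546$ times the smallest. The same threshold governs existence when fixed ideologies, valence shocks and bounded office rents are added. Sufficiently strong ideological polarization restores existence whatever the variances. Between symmetric parties, policy polarization is U-shaped in ideological polarization. An exact criterion determines whether a frontrunner is the more moderate or the more extreme party.

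*JEL Codes*: C72, D72, D78

*Keywords*: electoral competition, Wittman equilibrium, multidimensional policy, polarization, valence

## 1 Introduction

Parties disagree about many issues at once, and they write their platforms before they know what voters want. The standard explanation of platform polarization, due to Wittman (1983) and Calvert (1985), rests on this uncertainty. A party that cares about policy accepts some risk of defeat in exchange for a platform it likes better. With one issue, the model is well understood. With several, payoffs need not be quasi-concave, and the usual existence argument is unavailable. Does the model then make a prediction at all, and if so, does it make only one?

Denter (2025) asks how ideological polarization affects platforms. He finds a U-shaped relationship, and he finds that the advantaged party is the more extreme one. His model has one flexible issue, on which the voter's ideal policy is known. He suggests that uncertainty about this ideal policy would leave the qualitative results intact. To evaluate that suggestion, one first needs an equilibrium theory for the richer game.

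This paper provides such a theory for quadratic preferences and normal shocks. Proposition 1 concerns the *classical game*, in which only policy matters. Its first-order conditions are those of a single maximization problem. The hyperplane that divides the two parties' supporters maximizes the product of four terms: the two winning probabilities and the distances from the hyperplane to the two parties' ideal points. It follows that there is at most one pure-strategy equilibrium, for any number of issues and any variances.

Proposition 2 is the main result. Let $K$ be the ratio of the largest to the smallest issue variance. An equilibrium exists for all opposed ideal points if and only if
$$K\le K^*=4-\frac{2}{\Phi(t^*)}\approx1.546,$$
where $\Phi$ is the standard normal distribution function and $t^*$ maximizes $t\,\Phi(t)\Phi(-t)$. The threshold does not depend on the number of issues. It continues to apply with ideology, valence and office rents, provided that the non-policy stakes are bounded by the non-policy uncertainty. Proposition 3 shows that strong ideological polarization yields an equilibrium for every $K$.

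I then return to Denter's questions. Proposition 4 confirms that the U-shape survives policy uncertainty. Proposition 5 shows that the extreme frontrunner does not. The frontrunner is the more moderate party exactly when policy uncertainty is large relative to total electoral uncertainty.

**Literature:** The paper first contributes to the study of equilibrium with policy-motivated parties, surveyed by Duggan (2006). Wittman (1983) and Hansson and Stuart (1984) obtain existence from concavity assumptions on winning probabilities. These assumptions fail when the probabilities derive from an unknown ideal point. For that case, the existence results I know are one-dimensional. They include Roemer (1997), Saporiti (2008), Bernhardt, Duggan and Squintani (2009), and Rodríguez and Zambrano (2021), who name valence and multidimensional issues as directions for further work. Ball (1999) shows that mixing office and policy motives can destroy existence even on a line.

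In several dimensions, Duggan and Fey (2005) show that equilibria require restrictive conditions when voters' preferences are known. Roemer (2001) and Yoshihara (2008) work with a different solution concept, party-unanimity equilibrium. Lin, Lu, Chen and Hung (2025) study existence in a different game, in which utilities are inner products. I know of no earlier existence threshold or uniqueness theorem for the multidimensional game with an unknown ideal point.

The paper also contributes to the literature on valence. Groseclose (2001), with an unknown median voter, predicts a moderate frontrunner. Londregan and Romer (1993) and Denter (2025), with non-policy shocks, predict an extreme one. Proposition 5 locates the boundary between these predictions. Aytimur, Boukouras and Suen (2024) combine the two kinds of uncertainty to study welfare. The underdog's wish to differentiate, which drives my non-existence result, is familiar from Aragonès and Palfrey (2002).

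Finally, fixed positions on some issues go back to Krasa and Polborn (2010). I take the treatment of ideology from Buisseret and Van Weelden (2022) and Denter (2025).

Section 2 sets out the model, and Section 3 treats existence and uniqueness. Sections 4 and 5 study polarization and electoral advantages. Section 6 concludes. The Appendix contains the proofs.

## 2 Model

Parties $L$ and $R$ simultaneously choose platforms $x,y\in\mathbb R^d$. They have fixed ideologies $0$ and $1$ and ideal policies $a$ and $b$.

A single voter has ideal policy $\theta\sim N(0,\Sigma)$, where $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_d^2)$ and all $\sigma_k>0$. Her ideal ideology is $i\sim N(\mu_I,\sigma_I^2)$, and $R$'s valence advantage is $v\sim N(\mu_v,\sigma_v^2)$. The three shocks are independent. She elects $L$ if
$$-wi^2-|\theta-x|^2>-w(i-1)^2-|\theta-y|^2+v .$$
The weight $w\ge0$ measures ideological polarization. Write
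$$\bar\sigma=\max_k\sigma_k,\qquad \underline\sigma=\min_k\sigma_k,\qquad K=\bar\sigma^2/\underline\sigma^2 .$$

The parties are *opposed*: on every issue, $a_kb_k\le0$ and $a_k\ne b_k$. I orient the axes so that $a\ge0\ge b$ componentwise. Party $L$ receives $V-|x-a|^2$ if it wins and $-w-|y-a|^2$ if it loses, where $V\ge0$ is an office rent. Party $R$'s payoffs are analogous. Throughout, *equilibrium* means Nash equilibrium in pure strategies.

Three numbers summarize everything other than policy:
$$W=V+w,\qquad \mu=\mu_v+w(2\mu_I-1),\qquad s^2=\tfrac14\sigma_v^2+w^2\sigma_I^2 .$$
They measure the stakes, $R$'s expected advantage, and the uncertainty. The *classical game* has $W=\mu=s=0$. In every other case I assume $s>0$.

Let
$$g=x-y,\qquad \rho=\sqrt{s^2+g^\top\Sigma g},\qquad t=\frac{|x|^2-|y|^2+\mu}{2\rho}.\tag{1}$$
Then $R$ wins with probability $\Phi(t)$. Up to terms they do not control, $L$ maximizes $\Phi(-t)G_L$ and $R$ maximizes $\Phi(t)G_R$, where
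$$G_L=W+|y-a|^2-|x-a|^2,\qquad G_R=W+|x-b|^2-|y-b|^2 .$$
In the classical game both objectives equal zero at $x=y$.

**Discussion of Assumptions:** Denter's model is the limit $d=1$, $\Sigma\to0$, $a=-b=\frac12$. The classical game is the Calvert–Wittman model with purely policy-motivated parties.

Opposition requires the parties to be on different sides of the expected voter. It does not require them to be equally extreme or to emphasize the same issues. Common issue weights can be absorbed by rescaling the axes. Correlated issues are covered after a rotation, provided that the parties are opposed along the principal axes.

## 3 Existence and Uniqueness

Let $\phi=\Phi'$ and $h(t)=\phi(t)/\Phi(-t)$. The first-order conditions are
$$x=\alpha a+(1-\alpha)m,\qquad y=\beta b+(1-\beta)m,\qquad m=\frac{t}{\rho}\Sigma g,\tag{2}$$
where $\alpha=1/(1+\lambda_L)$, $\beta=1/(1+\lambda_R)$, and
$$\lambda_L=\frac{h(t)G_L}{2\rho},\qquad \lambda_R=\frac{h(-t)G_R}{2\rho}.\tag{3}$$
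The point $m$ is the voter's expected ideal policy conditional on a tie. Each party compromises between its own ideal and this pivotal voter.

Begin with the classical game. Write a hyperplane separating $a$ from $b$ as $\{\theta:\theta\cdot n=t\}$, with $n^\top\Sigma n=1$ and $b\cdot n\le t\le a\cdot n$. Define
$$\Pi(n,t)=\Phi(t)\,\Phi(-t)\cdot\frac{a\cdot n-t}{|n|}\cdot\frac{t-b\cdot n}{|n|}.$$
The function $\eta(t)=h(t)-h(-t)$ is odd and increasing. Let $t^*\approx0.8965$ be the positive solution of $t\eta(t)=1$, and put
$$K^*=\frac{2}{t^*h(t^*)}=4-\frac2{\Phi(t^*)}\approx1.546 .$$

**Proposition 1.** *For all $d$, all $\Sigma$ and all opposed ideal points, $\Pi$ has a unique maximizer $(n,t)$. The classical game has at most one equilibrium. If it has one, then with $m=t\Sigma n$,*
$$x=m+\frac{a-m}{1+h(t)(a\cdot n-t)},\qquad y=m+\frac{b-m}{1+h(-t)(t-b\cdot n)} .$$
*The voter is then indifferent exactly on the maximizing hyperplane, and each party wins with probability greater than $\Phi(-t^*)\approx0.185$.*

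It remains to decide whether this candidate is an equilibrium. The trailing party gains from risk, and it can create risk by departing from its rival on a high-variance issue. If the parties disagree only on the least uncertain issue, a small move on the most uncertain one pays exactly when $K|t|h(|t|)>2$. Opposition limits how far a party can trail, since $|t|<t^*$. These two facts suggest the threshold $K^*$. The main result shows that, below it, no deviation of any size or direction is profitable.

**Proposition 2.** *Let $\mu=0$ and $\bar\sigma^2(V+w)\le s^2$. These conditions hold in the classical game.*

*(a) If $K\le K^*$, an equilibrium exists for all opposed ideal points. In the classical game it is unique.*

*(b) If $K>K^*$, there are a nonempty open set of opposed ideal points and an $\varepsilon>0$ such that no equilibrium exists for these ideal points when $0\le s<\varepsilon$.*

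Part (a) covers any number of equally uncertain issues. Part (b) shows that a ratio of standard deviations of $1.25$ is already enough for existence to fail.

Ideology raises the stakes $W$ linearly in $w$, but it raises the variance $s^2$ quadratically. Eventually the risk that a party can create through its platform becomes negligible.

**Proposition 3.** *Fix $\Sigma$, opposed ideal points, $V$, $\mu_v$, $\mu_I$, $\sigma_v$ and $\sigma_I>0$. An equilibrium exists for all sufficiently large $w$.*

## 4 Ideological and Policy Polarization

Now suppose, as Denter does, that the parties' ideal policies mirror each other. Let $\Delta(w)=|x-y|$ denote policy polarization.

**Proposition 4.** *Let $b=-a$, $\mu_v=0$, $\mu_I=\frac12$ and $\sigma_v,\sigma_I>0$. The only possible equilibrium is $x=-y=\alpha a$, where $\alpha\in(0,1)$ is the unique solution of*
$$(1-\alpha)\sqrt{s^2+4\alpha^2a^\top\Sigma a}=\phi(0)\,\alpha\,(V+w+4\alpha|a|^2).\tag{4}$$
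*This profile is an equilibrium if $K=1$, and also if $K\le2$ and $\bar\sigma^2(V+w)\le2s^2$.*

*For every $\Sigma$, $\Delta(w)=2\alpha|a|$ strictly decreases up to some $\tilde w>0$ and strictly increases thereafter. At the turning point,*
$$\tilde w=\frac{\sigma_v^2+16\alpha^2a^\top\Sigma a}{4\sigma_I^2\,(V+4\alpha|a|^2)} .$$

The case $K=1$ includes Denter's model with an unknown ideal policy, without further restrictions on the parameters. His suggestion is thus correct for the U-shape. Policy uncertainty enters the turning point in the same way as valence uncertainty.

## 5 Asymmetries and the Frontrunner

Next let one party have an expected advantage. Call the party that is more likely to win the *frontrunner*, and call the party whose platform is closer to $0$ the *more moderate* one. Let $\sigma_g^2=g^\top\Sigma g/|g|^2$ be the variance of the voter's ideal policy in the direction in which the platforms differ.

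**Proposition 5.** *Let $b=-a$ and $\mu\ne0$. An equilibrium exists if $K\le K^*$ and $\bar\sigma^2\max\{W,|\mu|\}\le s^2$.*

*For any parameters, in every equilibrium the party favored by $\mu$ is the frontrunner. It is the more moderate party if*
$$\frac{\sigma_g^2}{\rho}>\frac{\Phi(t)-\frac12}{t},$$
*and the more extreme party if the inequality is reversed. In particular:*

*(a) it is the more moderate party if $\underline\sigma^2>\phi(0)\sqrt{s^2+\bar\sigma^2(\sqrt W+4|a|)^2}$;*

*(b) it is the more extreme party for all sufficiently large $w$, if $\sigma_I>0$ and the other primitives are fixed.*

Two forces are at work. A frontrunner can afford to pursue its ideal policy. But a tie indicates that the voter leans toward the underdog, and this draws both platforms toward the underdog's side. The second force is absent when the voter's ideal policy is known.

For an example, take $d=1$, $a=\frac12$, $\sigma_1=2$, $\sigma_v=6$, $\sigma_I=V=1$, $\mu_I=\frac12$ and any $\mu_v\in(0,1]$. An equilibrium exists for every $w$. The frontrunner is the more moderate party at $w=0$ and the more extreme party for large $w$. The same party leads throughout, so ideological polarization alone reverses the prediction.

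## 6 Conclusion

With quadratic preferences and normal uncertainty, the Calvert–Wittman model between opposed parties makes at most one prediction, however many issues there are. It always makes one exactly when the issue variances differ by a factor of at most $K^*$. Ideological polarization affects whether there is an equilibrium, how far apart the platforms are, and which party takes the center.

Several questions remain. I prove uniqueness for the classical game and for symmetric parties, but not for all asymmetric games with ideology and office rents. The bound on $V+w$ in Proposition 2 is sufficient, and I do not claim that it is optimal. I also do not study mixed strategies.

## A Mathematical Appendix

### A.1 Preliminaries

Dividing policies by $\bar\sigma$ and utilities by $\bar\sigma^2$ gives an equivalent game with $\bar\sigma=1$. The condition $\bar\sigma^2W\le s^2$ becomes $W\le s^2$, and likewise for $|\mu|$. I use this normalization throughout.

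Exchanging the parties and reversing all axes changes the signs of $t$ and $\mu$ and preserves $g$. I may therefore assume $t\ge0$ when convenient. Recall that $\Phi$ is log-concave and $h$ is increasing.

Call a profile *stationary* if $G_L,G_R>0$ and (2)–(3) hold. These are the first-order conditions, because $\nabla_xt=(x-m)/\rho$ and $\nabla_yt=-(y-m)/\rho$. A stationary profile has $g\ne0$, since otherwise $\alpha a=\beta b$. Put
$$r=|g|,\qquad \tau=t/\rho,\qquad Y=|x|^2-|y|^2=2t\rho-\mu,\qquad \nu=2\tau s^2-\mu .$$
Since $m\cdot g=\tau(\rho^2-s^2)$,
$$\nu=Y-2m\cdot g,\qquad 2(x-m)\cdot g=r^2+\nu,\qquad 2(m-y)\cdot g=r^2-\nu.\tag{5}$$
At a stationary profile, $a-x=\lambda_L(x-m)$ and $b-y=\lambda_R(y-m)$. Therefore
$$\begin{aligned}G_L&=W+2a\cdot g-Y=W+r^2+\lambda_L(r^2+\nu),\\ G_R&=W-2b\cdot g+Y=W+r^2+\lambda_R(r^2-\nu).\end{aligned}\tag{6}$$
Combining this with (3) gives
$$\frac{2\rho}{h(t)}=\frac{W+r^2}{\lambda_L}+r^2+\nu,\qquad \frac{2\rho}{h(-t)}=\frac{W+r^2}{\lambda_R}+r^2-\nu.\tag{7}$$
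Finally, let $C_L=\alpha W+(1-\alpha)\nu$ and $C_R=\beta W-(1-\beta)\nu$. Then
$$\alpha G_L=r^2+C_L,\qquad 2(1-\alpha)\rho=h(t)(r^2+C_L).\tag{8}$$

**Lemma 1.** *Every equilibrium is stationary. If $a\ge0\ge b$, it has $g\ge0$. Full opposition is not needed here, only $a\ne b$.*

*Proof.* If $W>0$, then $L$ secures a positive objective by copying $y$. If $W=0$ and $y\ne a$, it does so by choosing $a$. If $W=0$ and $y=a$, its only best response is $a$, and then $R$ gains by moving to $b$. Hence $G_L>0$ in equilibrium, and likewise $G_R>0$. Thus $\rho>0$ and the first-order conditions hold.

If $t=0$, then $g=\alpha a-\beta b\ge0$. Suppose $t>0$ and $g_k<0$. Then $m_k<0$, so (2) gives $x_k<y_k<0$. Reversing the sign of $x_k$ preserves $|x|$, weakly raises $G_L$, and strictly raises $\rho$. It therefore lowers $t$ and is profitable, a contradiction. ∎

**Lemma 2.** *If $s>0$, there is a stationary profile with $g\ge0$. Every stationary profile with $g\ge0$ and $t\ge0$ satisfies*
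$$\nu\le r^2,\qquad r\le\sqrt W+2|a-b|.\tag{9}$$

*Proof.* Treat $(g,t)$ as free variables in the box $[0,|a|+|b|+T]^d\times[-T,T]$. Define
$$G_L=W+2a\cdot g-2t\rho+\mu,\qquad G_R=W-2b\cdot g+2t\rho-\mu .$$
Define $\alpha,\beta$ by (3), using the positive parts of $G_L,G_R$, and define $m,x,y$ by (2). Let $\zeta=(\beta-\alpha)\tau$, with positive and negative parts $\zeta^\pm$, and let $E=(x+y)\cdot g+\mu-2t\rho$. Consider the map
$$g_k\mapsto\frac{\alpha a_k-\beta b_k+\zeta^+\sigma_k^2g_k}{1+\zeta^-\sigma_k^2},\qquad t\mapsto\text{the point of }[-T,T]\text{ nearest to }t+E .$$
It is continuous, and it preserves the box because $|\tau|\sigma_k^2g_k\le T$. By Brouwer's theorem it has a fixed point. At that point $g=x-y$ and $E=2\alpha(a-m)\cdot g-r^2-\nu$.

If $t=T$, then $E\ge0$ and $m\cdot g\ge0$, so
$$r^2+2Ts^2/\rho\le2|a|r+\mu .$$
This bounds $r$ independently of $T$, hence also $\rho$, and hence $T$ itself. The case $t=-T$ is symmetric. For large $T$ we thus have $E=0$, so (1) holds and $G_L,G_R$ are the true stakes.

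If $G_L\le0$, then $x=a$ and $G_L=W+r^2$. This forces $g=0$, and so $\alpha a=\beta b$, which is impossible. Likewise $G_R>0$.

For (9), note that $r^2-\nu=2\beta(m-b)\cdot g\ge0$. Hence
$$W+r^2\le G_R<G_L+G_R\le2W+2|a-b|r,$$
which gives the bound on $r$. ∎

The next lemma turns the first-order conditions into global optimality.

**Lemma 3.** *Let $(x,y)$ be stationary, with $(1-\alpha)\tau\le1$. Suppose that either*

*(i) $K\le2$ and $C_L\le2s^2$, or*

*(ii) $C_L\le s^2$ and every $x'$ with $G_L(x',y)>0$ satisfies $|x'-y|\le s$.*

*Then $x$ is a best response to $y$. The same holds for $R$, with $\beta,-\tau,C_R$ in place of $\alpha,\tau,C_L$.*

*Proof.* Primes denote values after a deviation to $x'$. It suffices to consider $G_L'>0$. Let
$$c=\frac{s^2+g^\top\Sigma g'}{\rho\rho'}\le1,\qquad \delta=\tfrac12h(t)(t'-t),\qquad \xi^2=g^\top(I-\Sigma)g .$$
Log-concavity gives $\Phi(-t')\le e^{-2\delta}\Phi(-t)$. So it is enough to show that $G_L'/G_L\le e^{2\delta}$.

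*Step 1: an identity.* The quadratic function $x'\mapsto G_L(x',y)-\lambda_L|x'-m|^2$ has zero gradient at $x$. Also, by (1),
$$|x'-m|^2-|x-m|^2=2\rho'(t'-tc).$$
Together these give
$$\alpha G_L'=\alpha G_L+2(1-\alpha)\rho'(t'-tc)-|x'-x|^2 .$$
Split the last term using $I=\Sigma+(I-\Sigma)$:
$$|x'-x|^2\ge(\rho'-\rho)^2+2\rho\rho'(1-c)+(\xi'-\xi)^2 .$$
The terms containing $1-c$ add up to $2\rho\rho'(1-c)[(1-\alpha)\tau-1]\le0$. By (8),
$$\frac{G_L'}{G_L}\le1+2\delta\frac{\rho'}{\rho}-\frac{(\rho'-\rho)^2+(\xi'-\xi)^2}{r^2+C_L}.\tag{10}$$

*Step 2: reduction to the plane.* Put $\chi=\max\{C_L-s^2,0\}$, $z=\sqrt{\xi^2+\chi}$ and $z'=\sqrt{\xi'^2+\chi}$. Then $r^2+C_L\le\rho^2+z^2$ and $|z'-z|\le|\xi'-\xi|$.

Moreover, $z\le\rho$ and $z'\le\rho'$. Under (i), this follows from $I-\Sigma\preceq\Sigma$ and $\chi\le s^2$. Under (ii), it follows from $\chi=0$ and $\xi,\xi'\le s$. We can therefore write
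$$(\rho,z)=N(\cos\psi,\sin\psi),\qquad(\rho',z')=\ell N(\cos\psi',\sin\psi'),$$
with $N,\ell>0$ and $\psi,\psi'\in[0,\pi/4]$. Set $\gamma=|\psi-\psi'|$ and $j=\cos\psi'/\cos\psi$. Then (10) gives
$$G_L'/G_L\le2\ell(\cos\gamma+j\delta)-\ell^2\le\max\{\cos\gamma+j\delta,0\}^2 .$$

*Step 3: $\cos\gamma+j\delta\le e^\delta$.* Suppose $\delta\ge0$. Since $\tan\psi\le1$, we have $j\le\cos\gamma+\sin\gamma$. Hence
$$\cos\gamma+j\delta\le(1+\delta)\cos\gamma+\delta\sin\gamma\le\sqrt{1+2\delta+2\delta^2}\le e^\delta .$$
Suppose $\delta<0$. The slope of $\log\cos$ on $[0,\pi/4]$ is at most one in absolute value, so $j\ge e^{-\gamma}$. The function $e^\gamma\cos\gamma$ is concave on this interval, so $e^\gamma\cos\gamma\le1+\gamma$. Hence
$$\cos\gamma+j\delta\le e^{-\gamma}(1+\gamma+\delta)\le e^\delta .\qquad∎$$

### A.2 Proof of Proposition 1

Let $\Psi(t)=\Phi(t)\Phi(-t)$, so that $\Psi'/\Psi=-\eta$. Write $A=a\cdot n-t$ and $B=t-b\cdot n$.

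*Step 1: stationary profiles correspond to critical points.* Extend $\Pi$ to be homogeneous of degree zero in $(n,t)$, by evaluating $\Psi$ at $t/\sqrt{n^\top\Sigma n}$. Its critical points with $n^\top\Sigma n=1$ and $A,B>0$ are the solutions of
$$\frac1B-\frac1A=\eta(t),\qquad \frac aA-\frac bB+t\eta(t)\Sigma n=\frac{2n}{|n|^2}.\tag{11}$$

Take a stationary profile and put $n=g/\rho$. By (6), $G_L=2\rho A=r^2/\alpha$ and $G_R=2\rho B=r^2/\beta$. By (3), $\lambda_L=h(t)A$ and $\lambda_R=h(-t)B$. Thus
$$\frac{2}{\rho|n|^2}=\frac1A+h(t)=\frac1B+h(-t),\qquad \alpha A=\beta B=\frac{\rho|n|^2}2 .\tag{12}$$
Together with $g=\alpha(a-m)+\beta(m-b)$, this gives (11) and the formulas in the proposition.

Conversely, take a solution of (11). Define $\rho,\alpha,\beta$ by (12), put $m=t\Sigma n$, and define $x,y$ by (2). Then $x-y=\rho n$ and $(x-m)\cdot n=(m-y)\cdot n$. Hence $Y=2t\rho$, $G_L=2\rho A$ and $G_R=2\rho B$, and the profile is stationary.

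*Step 2: $1/\Psi(t)$ is a convex function of $t^2$.* We have
$$\Psi(t)=\frac1\pi\int_0^1\frac{e^{-t^2(1+u^2)/2}}{1+u^2}\,du$$
(Owen 1956). Indeed, both sides equal $1/4$ at zero and have the same derivative. So $F(z)=\Psi(\sqrt z)$ is a positive mixture of exponentials with decay rates in $[\frac12,1]$. It follows that $F''\le|F'|$ and $F\le2|F'|$. Hence $FF''\le2F'^2$, which says that $1/F$ is convex. The tangent inequality reads, for $t\ne0$,
$$1+\frac{\eta(t)}{2t}(t'^2-t^2)\le\frac{\Psi(t)}{\Psi(t')}.\tag{13}$$

*Step 3: a solution of (11) with $n\ge0$ is the unique maximizer.* Put $\vartheta=t\eta(t)/2\ge0$ and $M=I/|n|^2-\vartheta\Sigma$. The matrix $M$ is diagonal, and $2Mn=a/A-b/B$ has strictly positive entries. So $M$ is positive definite.

Take another feasible pair $(n',t')$ and let $\ell=|n'|/|n|$. The arithmetic–geometric mean inequality, (11), and the Cauchy–Schwarz inequality give
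$$\sqrt{\frac{A'B'}{AB}}\le\frac12\Big(\frac{A'}A+\frac{B'}B\Big)=n'^\top Mn+\frac{\eta(t)t'}2\le\sqrt{(\ell^2-\vartheta)(1-\vartheta)}+\frac{\eta(t)t'}2 .$$
Both inequalities are equalities only if $n'=n$ and $t'=t$.

If $t=0$, the right side equals $\ell$, and $\Psi(t')\le\Psi(0)$. If $t\ne0$, Cauchy–Schwarz bounds the right side by $\ell\sqrt{1-\vartheta+\vartheta t'^2/t^2}$, and the expression under this root is the left side of (13). In both cases $\Pi(n',t')<\Pi(n,t)$.

*Step 4: conclusion.* A maximizer exists by compactness, and it has $A,B>0$. It has $n\ge0$, because reversing the sign of a negative $n_k$ raises $AB$ and changes nothing else. By Step 3 it is unique.

By Lemma 1 and Steps 1 and 3, any equilibrium is the profile associated with this maximizer. Finally, if $t>0$, then $\eta(t)<1/B\le1/t$, so $t<t^*$. The case $t<0$ is symmetric. ∎

### A.3 Proof of Proposition 2

Part (a) rests on the following lemma, which also allows for an electoral advantage.

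**Lemma 4.** *Let $K\le K^*$ and $\max\{W,|\mu|\}\le s^2$. Every stationary profile with $g\ge0$ and $t\mu\ge0$ is an equilibrium.*

*Proof.* Assume $t\ge0$ and $\mu\ge0$, without loss of generality. Then $C_R\le s^2$ and $-(1-\beta)\tau\le0$, so Lemma 3(i) applies to $R$.

For $L$, we have $C_L\le s^2[\alpha+2(1-\alpha)\tau]$. Both hypotheses of Lemma 3 therefore follow from $\alpha+2(1-\alpha)\tau\le2$, that is, from
$$(1-\alpha)(2\tau-1)\le1.\tag{14}$$
This is immediate for $\tau\le1$. Suppose $\tau>1$, so that $\nu\ge s^2\ge\max\{W,\mu\}$.

Put $u=th(t)$, $u_R=th(-t)$ and $u^*=2/K^*>1$. Since $t\phi(t)\le\Phi(t)-\frac12$, we have $u_R\le\frac12$. For the rest of the proof, divide $Y,W,\mu,\nu$ by $r^2$ and keep their names. Equation (5) and $g^\top\Sigma g\ge r^2/K^*$ give
$$Y-\nu\ge\tau u^*,\qquad\text{and in particular }Y>1.\tag{15}$$

*A bound on $Y$.* Since $b\cdot g\le0$, equation (6) gives $Y-1\le\lambda_R(1-\nu)$. Equation (7) gives $Y/u_R-(1-\nu)\le(1+W)/\lambda_R$. Multiplying these and rearranging,
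$$\frac{Y(Y-1)}{u_R}\le(1-\nu)(Y+W)\le Y,$$
where the last step uses $W\le\nu$ and $Y>1$. Hence $Y\le1+u_R$.

*A bound on $t$.* By (7),
$$u(1+\nu)<Y+\mu\le(1+u_R)(1+\nu).$$
Thus $t\eta(t)=u-u_R<1$, so $t<t^*$. Let $\kappa=u/u^*$. Since $h$ is increasing, $\kappa\le t/t^*<1$.

Now $u-u_R=uJ(t)$, where $J(t)=2-1/\Phi(t)$. The function $J$ is concave on $[0,\infty)$, with $J(0)=0$ and $J(t^*)=1/u^*$. So $J(t)\ge\kappa/u^*$ and $u-u_R\ge\kappa^2$. Consequently
$$u\ge\kappa^2(1+u_R)\ge\kappa^2Y.\tag{16}$$

*Proof of (14).* Equation (8) and $W\le\nu$ give $1-\alpha\le u(1+\nu)/Y$. Also $2Y-u^*\le2+2u_R-u^*\le2$. Using (15) and then (16),
$$(1-\alpha)(2\tau-1)\le\frac{\kappa(1+\nu)(2Y-u^*-2\nu)}{Y}\le\frac{\kappa(2Y-u^*)}{Y}=2\kappa-\frac uY\le2\kappa-\kappa^2\le1.\qquad∎$$

**Part (a).** A stationary profile with $g\ge0$ exists. This follows from Lemma 2 if $s>0$, and from Steps 1 and 4 of Section A.2 in the classical game. By Lemma 4 it is an equilibrium. Uniqueness in the classical game is Proposition 1.

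**Part (b).** Label the issues so that $\sigma_1^2=1/K$ and $\sigma_2^2=1$, and let $e_k$ be the unit vectors. Since $K>K^*$, there is $t_0\in(0,t^*)$ with $Kt_0h(t_0)>2$. Define $\Lambda>t_0$ by
$$\frac1{t_0}-\frac1{\Lambda-t_0}=\eta(t_0).$$
This is possible because $t_0\eta(t_0)<1$. Consider the classical game with $a=(\Lambda/\sqrt K)e_1$ and $b=0$, and suppose it has an equilibrium.

For $k\ne1$, Lemma 1 applies to both orientations of axis $k$. So $g_k=0$, and hence $x_k=y_k=0$ by (2). Thus $n=\sqrt K\,e_1$, $A=\Lambda-t$ and $B=t$. The derivation of (11) did not use opposition, and its first equation forces $t=t_0$ by monotonicity. By (8),
$$(1-\alpha)\tau=\tfrac12t_0h(t_0)|n|^2=\tfrac12Kt_0h(t_0)>1 .$$
A deviation to $x+\epsilon e_2$ lowers $G_L$ by $\epsilon^2$ and changes $t$ by $\epsilon^2(1-\tau)/(2\rho)+O(\epsilon^4)$. The logarithm of $L$'s objective therefore changes by
$$\frac{\epsilon^2}{\alpha G_L}\big[(1-\alpha)\tau-1\big]+O(\epsilon^4).$$
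This is positive for small $\epsilon$. So this game has no equilibrium.

Now take any sequence of games with $\mu=0$ and $W\le s^2$, in which $s\to0$ and the ideal points converge to those above. Suppose each has an equilibrium. From $G_L,G_R>0$ and (6),
$$2|t|\rho\le W+2\max\{|a|,|b|\}\,r .$$
Since $\rho\ge s$ and $\rho\ge r/\sqrt K$, the values of $t$ are bounded. Since $|m|\le|t|$, the platforms are bounded too, and a subsequence converges.

The objectives converge along any convergent sequence of profiles. This includes limits with $x=y$, where the stakes tend to zero. The limit profile is therefore an equilibrium of the game above, a contradiction.

Non-existence thus holds for all small $s$ and all ideal points near $((\Lambda/\sqrt K)e_1,0)$. This neighborhood contains an open set of opposed ideal points. ∎

### A.4 Proof of Proposition 3

Take a stationary profile from Lemma 2, with $t\ge0$ without loss of generality. As $w\to\infty$, we have $W,|\mu|=O(w)$, while $s$ has exact order $w$. By (9),
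$$r=O(\sqrt w),\qquad|\nu|\le r^2+|\mu|=O(w),\qquad 0\le\tau\le\frac{r^2+|\mu|}{2s^2}=O(1/w).\tag{17}$$
Hence $|m|\le\tau r\to0$, so $x$ and $y$ are bounded. Also $C_L,C_R=O(w)$.

Any platform that gives a party a positive stake lies within $O(\sqrt w)$ of its rival's platform. For large $w$, Lemma 3(ii) therefore applies to both parties. ∎

### A.5 Proof of Proposition 4

**Lemma 5.** *If $b=-a$, then $t$ and $\mu$ have the same sign at every stationary profile. In particular, $t=0$ if and only if $\mu=0$.*

*Proof.* Suppose $t\ge0\ge\mu$, not both zero. Then $Y>0$ and $\nu\ge0$, and (7) gives $\lambda_L\ge\lambda_R$. By (6),
$$2Y=G_R-G_L=(\lambda_R-\lambda_L)r^2-(\lambda_R+\lambda_L)\nu\le0,$$
a contradiction. The opposite case is symmetric. ∎

*The candidate.* Here $\mu=0$, so a stationary profile has $t=\nu=0$ and $m=0$. By (7), $\alpha=\beta$. Thus $x=-y=\alpha a$, and (3) becomes (4).

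Divide (4) by $\alpha$. The left side then decreases from $\infty$ to $0$ on $(0,1)$, and the right side is positive and increasing. So the solution is unique. It defines a stationary profile and is smooth in $w$.

*Existence.* If $K\le2$ and $W\le2s^2$, Lemma 3(i) applies to both parties, since $\tau=0$ and $C_L=C_R=\alpha W$.

Suppose instead that $K=1$, so that $\Sigma=I$. Let $q=|x|$ and $f(z)=z/(2\sqrt{s^2+z^2})$, an increasing function. For a deviation $x'$, put $p=x'\cdot x/q$. I claim that $t'\ge(p-q)f(2q)$.

- If $|x'|\ge q$, then $|g'|\le|x'|+q$. Hence $t'\ge(|x'|-q)f(|x'|+q)\ge(p-q)f(2q)$.
- If $|x'|<q$, then $|g'|\ge p+q$ and $q^2-|x'|^2\le q^2-p^2$. Hence $t'\ge(p-q)f(p+q)\ge(p-q)f(2q)$.

Where $G_L'>0$, the objective of $L$ is thus at most $\Phi\big((q-p)f(2q)\big)G_L'$. This bound is log-concave in $x'$. At $x$ it has the same value as the objective and the same gradient, namely zero. So $x$ is a best response, and by symmetry so is $y$.

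*The U-shape.* Implicit differentiation of (4) shows that $\alpha'(w)$ has the sign of $\sigma_I^2w/\rho^2-1/G_L$. This is the sign of
$$S(w)=\sigma_I^2w\,(V+4\alpha|a|^2)-\tfrac14\sigma_v^2-4\alpha^2a^\top\Sigma a .$$
We have $S(0)<0$. As $w\to\infty$, (4) gives $\alpha\to\sigma_I/(\sigma_I+\phi(0))>0$, so $S$ is eventually positive.

At any zero of $S$ we have $\alpha'=0$, and hence $S'=\sigma_I^2(V+4\alpha|a|^2)>0$. So $S$ has exactly one zero, $\tilde w$. The stated formula is the equation $S(\tilde w)=0$. ∎

### A.6 Proof of Proposition 5

Existence follows from Lemmas 2, 4 and 5. By Lemmas 1 and 5, the party favored by $\mu$ is the frontrunner. Assume $\mu>0$, so that $t>0$. Then $R$ is the more moderate party exactly when $Y>0$.

Put $Z=W+r^2$. By (3) and (6),
$$1-\frac Z{G_L}=\frac{h(t)(r^2+\nu)}{2\rho},\qquad 1-\frac Z{G_R}=\frac{h(-t)(r^2-\nu)}{2\rho}.$$
Subtract these equations and let $H=h(t)+h(-t)$. Use $G_R-G_L=2Y$, $\nu=Y-2m\cdot g$ and $\eta(t)=H(2\Phi(t)-1)$. The result is
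$$\Big(\frac{2Z}{G_LG_R}+\frac H{2\rho}\Big)Y=\frac{H\,t\,r^2}{\rho}\Big(\frac{\sigma_g^2}{\rho}-\frac{\Phi(t)-\frac12}{t}\Big).$$
This proves the criterion.

For (a), note that $(\Phi(t)-\frac12)/t\le\phi(0)$ and $\sigma_g\ge\underline\sigma$. By (9), $\rho^2\le s^2+\bar\sigma^2(\sqrt W+4|a|)^2$. The hypothesis of (a) therefore implies $Y>0$.

For (b), the bounds (17) hold in every equilibrium, by Lemma 1. They show that $t=\tau\rho$ stays bounded as $w\to\infty$, while $\rho\ge s\to\infty$. Hence $\sigma_g^2/\rho\to0$, whereas $(\Phi(t)-\frac12)/t$ stays bounded away from zero. So $Y<0$ for large $w$. ∎

## References

Aragonès, E. and T. R. Palfrey (2002). Mixed equilibrium in a Downsian model with a favored candidate. *Journal of Economic Theory* 103, 131–161.

Aytimur, R. E., A. Boukouras, and R. M. H. Suen (2024). How does political uncertainty affect the optimal degree of policy divergence? MPRA Paper 122279.

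Ball, R. (1999). Discontinuity and non-existence of equilibrium in the probabilistic spatial voting model. *Social Choice and Welfare* 16, 533–555.

Bernhardt, D., J. Duggan, and F. Squintani (2009). The case for responsible parties. *American Political Science Review* 103, 570–587.

Buisseret, P. and R. Van Weelden (2022). Polarization, valence, and policy competition. *American Economic Review: Insights* 4, 341–352.

Calvert, R. L. (1985). Robustness of the multidimensional voting model: Candidate motivations, uncertainty, and convergence. *American Journal of Political Science* 29, 69–95.

Denter, P. (2025). Does ideological polarization lead to policy polarization? arXiv:2502.14712.

Duggan, J. (2006). Candidate objectives and electoral equilibrium. In *The Oxford Handbook of Political Economy*. Oxford University Press.

Duggan, J. and M. Fey (2005). Electoral competition with policy-motivated candidates. *Games and Economic Behavior* 51, 490–522.

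Groseclose, T. (2001). A model of candidate location when one candidate has a valence advantage. *American Journal of Political Science* 45, 862–886.

Hansson, I. and C. Stuart (1984). Voting competitions with interested politicians: Platforms do not converge to the preferences of the median voter. *Public Choice* 44, 431–441.

Krasa, S. and M. Polborn (2010). The binary policy model. *Journal of Economic Theory* 145, 661–688.

Lin, C.-C., C.-J. Lu, P.-A. Chen, and C.-C. Hung (2025). Computing pure-strategy Nash equilibria in a two-party policy competition: Existence and algorithmic approaches. arXiv:2512.22552.

Londregan, J. and T. Romer (1993). Polarization, incumbency, and the personal vote. In *Political Economy: Institutions, Competition, and Representation*. Cambridge University Press.

Owen, D. B. (1956). Tables for computing bivariate normal probabilities. *Annals of Mathematical Statistics* 27, 1075–1090.

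Rodríguez, F. and E. Zambrano (2021). Monotone comparative statics in the Calvert–Wittman model. arXiv:2107.07910.

Roemer, J. E. (1997). Political-economic equilibrium when parties represent constituents: The unidimensional case. *Social Choice and Welfare* 14, 479–502.

Roemer, J. E. (2001). *Political Competition: Theory and Applications*. Harvard University Press.

Saporiti, A. (2008). Existence and uniqueness of Nash equilibrium in electoral competition games: The hybrid case. *Journal of Public Economic Theory* 10, 827–857.

Wittman, D. (1983). Candidate motivation: A synthesis of alternative theories. *American Political Science Review* 77, 142–157.

Yoshihara, N. (2008). On the general existence of pure strategy political competition equilibrium in multi-dimensional party-faction models. Discussion Paper A511, Institute of Economic Research, Hitotsubashi University.
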